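# Comonads classify exactly the classes closed under disjoint unions: a short proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Abramsky, Jakl and Paine proved that every class of finite structures closed under isomorphisms, finite disjoint unions and summands is classified by a comonad. We give a short proof resting on one observation: a coalgebra $X\to DX$ of a discrete density comonad identifies $X$ with a union of whole summands of $DX$. The proof uses neither connected components nor closure under summands, and so it characterises the classifiable classes exactly. We also give direct proofs of the accompanying homomorphism-counting theorem and of the categorical form of the theorem, both under weaker hypotheses.

## 1. Introduction

A *structure* is either a relational structure over a fixed signature (with positive arities) or a simple graph. Morphisms are homomorphisms, and coproducts are disjoint unions. The empty structure is allowed and counts as the union of no structures.

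A *coalgebra* on $X$ for a comonad $(K,\varepsilon,\delta)$ is a morphism $\xi\colon X\to KX$ with
$$\varepsilon\circ\xi=\mathrm{id}_X,\qquad \delta\circ\xi=K\xi\circ\xi .$$
The comonad *classifies* a class $\Delta$ of finite structures if the finite structures that admit a coalgebra are exactly the members of $\Delta$.

### Previous results

Call $\Delta$ *component-based* if it is closed under isomorphisms, finite disjoint unions and summands. The last condition means that $A+B\in\Delta$ implies $A,B\in\Delta$. The main theorem of Abramsky, Jakl and Paine is the following.

> **Theorem** [1, Theorem 1.1]. Every component-based class is classified by a comonad.

They derive it from a categorical statement [1, Theorem 4.5]. The proof splits a coalgebra into connected components and factors each component through a generator of the comonad (Lemma 4.1). A lemma on components and monomorphisms (Lemma 4.3) shows that it is a component of that generator. Closure under summands then puts it in the class (Lemma 4.4).

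They also show that their comonad is weakly initial [1, Proposition 5.3] and captures equality of homomorphism counts from $\Delta$ [1, Corollary 1.2]. For the latter they prove that the comonad has finite rank and apply a theorem of Reggio [9].

I know of no other proof of the main theorem. An example in [1, Remark 4.7] shows that a classifiable class need not be closed under summands, but no characterisation is given there. Recent work still quotes the counting result with the summand hypothesis [3].

### What is new

**Theorem A.** *A class of finite structures is classified by a comonad if and only if it is closed under isomorphisms and finite disjoint unions.*

This contains [1, Theorem 1.1]. Its complete proof, including the construction of the comonad, is Section 2, which uses no outside result.

The later sections are not needed for Theorem A. Section 3 proves the counting theorem and weak initiality for all these classes, without finite rank or Reggio's theorem. Section 4 proves [1, Theorem 4.5] without its component-based hypothesis. Section 5 gives examples.

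### Credit

The comonad is the discrete density comonad used in [1]. Density comonads go back to Appelgate and Tierney [2] and Kock [6]. The one-line identity (2) below also appears in [1, Lemma 4.1], where the classification proof uses it to show that a certain map is monic. The simplification is that this identity already determines the whole coalgebra.

For a single generator in the category of sets, Proposition 1 below is the familiar fact that coalgebras of the store comonad, or lenses, are product decompositions [5, 8].

## 2. Proof of Theorem A

### Necessity

This direction is standard. Let $K$ be any comonad, and let $X$ be a coproduct with injections $j_s\colon X_s\to X$, where each $X_s$ has a coalgebra $\xi_s$. Define $\xi$ by $\xi j_s=Kj_s\circ\xi_s$. Then $\varepsilon\xi j_s=j_s$ and
$$\delta\xi j_s=KKj_s\circ K\xi_s\circ\xi_s=K\xi\circ\xi j_s ,$$
so $\xi$ is a coalgebra. Thus the objects that admit a coalgebra are closed under coproducts. The case of a single summand gives closure under isomorphisms.

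### The comonad

Let $\mathcal A$ be any set of structures. Let $DX$ consist of one copy of $A$ for every $A\in\mathcal A$ and every homomorphism $f\colon A\to X$:
$$DX=\coprod_{A\in\mathcal A}\ \coprod_{f\colon A\to X}A .$$
Write $\iota_f\colon A\to DX$ for the inclusion of the summand indexed by $f$. As $\iota_f$ is itself a homomorphism out of $A$, it indexes a summand of $DDX$. Define $Dh$ (for $h\colon X\to Y$), $\varepsilon$ and $\delta$ on each summand by
$$Dh\circ\iota_f=\iota_{hf},\qquad \varepsilon\circ\iota_f=f,\qquad \delta\circ\iota_f=\iota_{\iota_f}.\tag{1}$$
Clearly $D$ is a functor. The other comonad axioms are
$$\varepsilon\circ Dh=h\varepsilon,\qquad \delta\circ Dh=DDh\circ\delta,\qquad \varepsilon\delta=\mathrm{id}=D\varepsilon\circ\delta,\qquad \delta\delta=D\delta\circ\delta .$$
They hold because, after precomposition with $\iota_f$, their sides become $hf$, $\iota_{\iota_{hf}}$, $\iota_f$ and $\iota_{\iota_{\iota_f}}$ respectively.

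### Its coalgebras

**Proposition 1.** *A structure admits a $D$-coalgebra if and only if it is isomorphic to a disjoint union of copies of members of $\mathcal A$.*

*Proof.* By (1), $\iota_{\mathrm{id}_A}$ is a coalgebra on each $A\in\mathcal A$. Hence every such disjoint union admits a coalgebra.

Conversely, let $\xi\colon X\to DX$ be a coalgebra. Since $\varepsilon\xi=\mathrm{id}$, the map $\xi$ is an isomorphism onto the substructure of $DX$ induced on its image. Suppose this image meets the summand indexed by $f$, say $\xi(x)=\iota_f(a)$. Then
$$\iota_{\iota_f}(a)=\delta(\xi(x))=D\xi(\xi(x))=\iota_{\xi f}(a).$$
Distinct summands of $DDX$ are disjoint, so
$$\iota_f=\xi f.\tag{2}$$
Hence the image of $\xi$ contains the whole summand indexed by $f$. The image is therefore a union of summands of $DX$, each of which is a copy of a member of $\mathcal A$. ∎

### Sufficiency

Let $\Delta$ be closed under isomorphisms and finite disjoint unions. Let $\mathcal A$ consist of one structure from each isomorphism class in $\Delta$. By Proposition 1, a finite structure admits a $D$-coalgebra exactly when it is a disjoint union of copies of members of $\Delta$. Only finitely many of these copies can be nonempty, so this happens exactly when the structure lies in $\Delta$. This proves Theorem A. ∎

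## 3. Homomorphism counts and weak initiality

Let $\Delta$ be closed under isomorphisms and finite disjoint unions. Say that a set $\mathcal A\subseteq\Delta$ *generates* $\Delta$ if every member of $\Delta$ is a disjoint union of copies of members of $\mathcal A$. By Proposition 1, the comonad of any generating set classifies $\Delta$. If $\Delta$ is component-based, representatives of its connected members generate it, and this choice gives exactly the comonad of [1].

Write $FX=(DX,\delta_X)$ for the cofree coalgebra on $X$. We use the Eilenberg–Moore adjunction [7, §VI.2, dualised]: for every coalgebra $(Z,\zeta)$, the map $g\mapsto\varepsilon g$ is a bijection from the coalgebra morphisms $(Z,\zeta)\to FX$ to $\hom(Z,X)$.

**Theorem B.** *Let $\mathcal A$ generate $\Delta$, and let $D$ be its comonad.*

1. *For all structures $X$ and $Y$, finite or not, $FX\cong FY$ if and only if $|\hom(Z,X)|=|\hom(Z,Y)|$ for all $Z\in\Delta$.*
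2. *If every member of $\Delta$ admits a coalgebra for a comonad $K$, then there is a comonad morphism $D\Rightarrow K$.*

*Proof.* 1. Every $Z\in\Delta$ admits a coalgebra. So if $FX\cong FY$, the adjunction gives $\hom(Z,X)\cong\hom(Z,Y)$.

Conversely, choose bijections $\theta\colon\hom(A,X)\to\hom(A,Y)$ for all $A\in\mathcal A$. Relabelling the summands by $h\iota_f=\iota_{\theta(f)}$ defines an isomorphism $h\colon DX\to DY$. It is an isomorphism of coalgebras because
$$\delta h\iota_f=\iota_{\iota_{\theta(f)}}=\iota_{h\iota_f}=Dh\circ\delta\iota_f .$$

2. This is the usual universal property of density comonads [4], included for completeness. Choose a $K$-coalgebra $\alpha_A$ on each $A\in\mathcal A$, and define $\lambda_X\colon DX\to KX$ by $\lambda_X\iota_f=Kf\circ\alpha_A$. By (1), $\lambda$ is natural and $\varepsilon\lambda_X\iota_f=f=\varepsilon\iota_f$. Finally,
$$\delta\lambda_X\iota_f=KKf\circ K\alpha_A\circ\alpha_A=K(\lambda_X\iota_f)\circ\alpha_A=\lambda_{KX}\circ\iota_{\lambda_X\iota_f}=\lambda_{KX}\circ D\lambda_X\circ\delta\iota_f .$$
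So $\lambda$ is a comonad morphism. ∎

## 4. The categorical form

An object $C$ of a category is *connected* if $\hom(C,-)$ preserves coproducts. That is, every morphism from $C$ to a coproduct with injections $j_s$ equals $j_sa$ for a unique pair $(s,a)$.

The construction of $D$ makes sense for an indexed family $\mathcal A$ of objects in any category, provided the coproducts $DX$ exist. Each $f\colon A\to X$ is then understood to carry the index of its domain, which we write $A_f$. The result is the pointwise density comonad of $\mathcal A$, viewed as a functor on a discrete category.

**Theorem C.** *Suppose that every object of a category is a coproduct of connected objects. Let $\mathcal A$ be any family of objects for which $D$ exists. Then an object admits a $D$-coalgebra if and only if it is a coproduct of copies of members of $\mathcal A$.*

Theorem 4.5 of [1] has the same conclusion. It assumes in addition that coproduct injections are monic, and that every component of a member of $\mathcal A$ is isomorphic to a member of $\mathcal A$.

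*Proof.* The "if" direction is as in Section 2. For the converse we follow Proposition 1, with morphisms from connected objects in place of elements. Let $\xi$ be a coalgebra on $X$ and put
$$S=\{f\colon A_f\to X \mid \xi f=\iota_f\}.$$
We show that the members of $S$ are the injections of a coproduct.

Write $X$ as a coproduct of connected objects, with injections $c_j\colon C_j\to X$, and factor $\xi c_j=\iota_{f_j}a_j$. The two coalgebra laws give
$$c_j=f_ja_j,\qquad \iota_{\iota_{f_j}}a_j=\iota_{\xi f_j}a_j .$$
As $C_j$ is connected, the second equation gives $f_j\in S$.

Let morphisms $g_f\colon A_f\to Y$ be given for $f\in S$. Any $g\colon X\to Y$ with $gf=g_f$ for all $f\in S$ must satisfy $gc_j=g_{f_j}a_j$ for all $j$. These equations define a unique $g$, and it remains to check that $gf=g_f$.

Take $f\in S$ and $a\colon C\to A_f$ with $C$ connected, and factor $fa=c_ju$. Applying $\xi$ gives $\iota_fa=\iota_{f_j}a_ju$, so $f=f_j$ and $a=a_ju$. Hence
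$$gfa=gc_ju=g_{f_j}a_ju=g_fa .$$
Since $A_f$ is a coproduct of connected objects, $gf=g_f$. ∎

## 5. Examples

**Graph parameters.** A *graded comonad*, in the sense of [1], is a family of comonads $K_k$, for $k\in[-\infty,\infty]$, with compatible comonad morphisms $K_k\Rightarrow K_l$ for $k\le l$. The *coalgebra number* of a graph is the infimum of the $k$ for which it admits a $K_k$-coalgebra. By [1, Section 5], every parameter with $\mu(G+H)=\max\{\mu(G),\mu(H)\}$ is a coalgebra number. The exact condition is an inequality.

**Corollary 2.** *An isomorphism-invariant parameter $\mu$ on nonempty finite graphs is the coalgebra number of a graded comonad if and only if $\mu(G+H)\le\max\{\mu(G),\mu(H)\}$ for all $G,H$.*

*Proof.* Suppose the inequality holds. Fix representatives of the nonempty finite graphs, and let $D_k$ be the comonad of those with $\mu\le k$. By (1), the inclusions $D_kX\subseteq D_lX$ form compatible comonad morphisms. By Proposition 1 and the inequality, $G$ admits a $D_k$-coalgebra exactly when $\mu(G)\le k$.

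Conversely, let $\mu$ be the coalgebra number of $(K_k)$. Comonad morphisms carry coalgebras to coalgebras. So for every $l>\max\{\mu(G),\mu(H)\}$, both $G$ and $H$ admit $K_l$-coalgebras, and hence so does $G+H$. ∎

Average degree satisfies the inequality but not the equality. In particular, the graphs of average degree at most $k$, together with the empty graph, are classified by a comonad.

**A disconnected generator.** Let $\mathcal A=\{G+H\}$, where $G$ and $H$ are non-isomorphic finite connected graphs. By Proposition 1, $D$ classifies the graphs made of $n$ copies of $G$ and $n$ copies of $H$, for $n\ge0$. The description of such a class in [1, Remark 4.7] should therefore require the two multiplicities to be equal.
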